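\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Exact Fourth-Order Asymptotics for Universal One-to-One Compression of Parametric Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lossless compression without the prefix condition is studied at a fixed overflow probability, for a parametric family of memoryless sources of dimension $d\geq2$. For exponential families, the minimax code length was known up to a bounded term. This term is determined here. The result is proved for smooth families over a finite alphabet, exponential or not, whose entropy has only nondegenerate critical points. Relative to the best code for the true source, the minimax price of universality is $\frac{d-1}{2}\ln\frac{n}{2\pi e}+\ln S^*+o(1)$ nats, where $S^*$ is the largest Fisher area of a surface of constant entropy. More generally, the achievable fourth-order terms are described by one Kraft inequality for each entropy level. Achievability is uniform in the source, while the converse holds even for pointwise guarantees. For exponential families, one code attains the minimax price at all overflow probabilities.
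\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{t} practical blocklengths, a term of order $\log n$ in the length of a code is no larger than a modest constant. An expansion that ends with $\mathcal{O}(1)$ therefore leaves much of the cost of an unknown source undetermined, and it cannot distinguish between codes that share the same logarithmic term.

We measure performance by the $\epsilon$-coding rate, the rate that a code overflows with probability at most $\epsilon$. For a known memoryless source, its expansion goes back to Strassen \cite{strassen}, who also gave the constant term in the nonlattice case; see \cite{kv} for a modern treatment. For universal prefix codes under expected length, the constant term is given by the formula of Clarke and Barron \cite{cb}, which involves the Fisher volume of the model class.

For universal one-to-one codes, the known expansions stop one term earlier. Kosut and Sankar \cite{ks} found the third-order rate for the class of all memoryless sources, using the Type Size code. Beirami and Fekri \cite{bf} obtained a lower bound with the same logarithmic term for expected length. Iri and Kosut \cite{ik} introduced quantized types and showed that, for a $d$-dimensional exponential family, the minimax code length is
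\begin{equation}
\label{eq:known}
nH+\sigma\sqrt{n}\,Q^{-1}(\epsilon)+\left(\frac d2-1\right)\ln n+\mathcal{O}(1),
\end{equation}
where $H$ is the entropy and $\sigma^2$ is the varentropy. They left open both the $\mathcal{O}(1)$ term and the case of families that are not exponential. More recently, Theocharous, Gavalakis and Kontoyiannis \cite{tgk} gave a universal achievability bound for exponentially small $\epsilon$, again up to an $\mathcal{O}(1)$ term. To our knowledge, (\ref{eq:known}) is the best available result for fixed $\epsilon$.

In this paper we address both questions left in \cite{ik}. We replace the $\mathcal{O}(1)$ in (\ref{eq:known}) by an explicit constant plus $o(1)$, and we do so for general smooth families. The answer is simplest when a code is compared with the best code for the true source. The minimax excess is then
\begin{equation}
\label{eq:intro}
\frac{d-1}{2}\ln\frac{n}{2\pi e}+\ln\,\sup_h\,\text{Area}\{\theta\in\Theta:H(\theta)=h\}+o(1)
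\end{equation}
for every $\epsilon$, with area measured in the Fisher metric. This is the one-to-one counterpart of the Clarke--Barron formula. It follows from a Kraft inequality that describes how the excess may be traded among the sources of the class.

Several ingredients come from earlier work. Kosut and Sankar \cite{ks} observed that only sources of nearly equal entropy compete for codewords. Their converse, like that of \cite{ik}, applies Laplace's method to a mixture over a level set, and they also interleave codes in the binary case. Converses for almost all parameters originate with Rissanen \cite{rissanen}, and the invariance of the optimal ordering under tilting is studied in \cite{tilt}. What we add is a weighting of the mixture under which achievability and converse meet. We evaluate the overflow probability to within $o(n^{-1/2})$, and we show that the sources for which this precision is unavailable can be served at negligible cost.

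Section \ref{sec:problem} sets up the problem, and Section \ref{sec:code} describes the code. The main results appear in Section \ref{sec:main}. After the lemmas of Section \ref{sec:aux}, they are proved in Sections \ref{sec:proofKraft} and \ref{sec:proofMinimax}. Section \ref{sec:alleps} removes the dependence of the code on $\epsilon$ for exponential families, and Section \ref{sec:conclusion} lists open problems. The appendices contain the longer proofs of the lemmas.

\section{Problem Statement}
\label{sec:problem}
Let $\X$ be a finite alphabet, let $U\subset\mathbb{R}^d$ be open with $d\geq2$, and let $\Theta\subset U$ be compact. The source is $i.i.d.$ with marginal $p_\theta$ for an unknown $\theta\in\Theta$. We work in nats. Write $\imath_\theta=-\ln p_\theta$, both for letters and for sequences. Let $H$, $\sigma^2$ and $\mu_3$ be the mean, variance and third central moment of $\imath_\theta(X)$, regarded as functions of $\theta$. We make two assumptions.
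\begin{enumerate}
\item[(A1)] The map $\theta\mapsto p_\theta$ is one-to-one and infinitely differentiable on $U$. Every $p_\theta(x)$ is positive, and the Fisher information $I(\theta)$ is positive definite.
\item[(A2)] At each $\theta\in\Theta$ with $\nabla H(\theta)=0$, the Hessian of $H$ is nonsingular.
\end{enumerate}
Thus $H$ has finitely many critical points in $\Theta$. Let $U_0=\{\theta\in U:\nabla H\neq0\}$. The uniform distribution maximizes $H$, so $\sigma>0$ on $U_0$.

The Fisher metric defines a volume $dV=\sqrt{\det I}\,d\theta$, an area $dS$ on hypersurfaces, and a gradient norm $\|\nabla f\|_I=(\nabla f^TI^{-1}\nabla f)^{1/2}$. They are related by the coarea formula $\int g\|\nabla f\|_I\,dV=\int du\int_{f=u}g\,dS$. We write $\Theta_h=\{\theta\in\Theta:H(\theta)=h\}$ and omit the critical points from surface integrals.

A code is a one-to-one map $\phi:\X^n\to\{0,1\}^*$. With $l(\cdot)$ denoting length in bits, its $\epsilon$-coding rate is that of \cite{ik}, converted to nats:
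\[
R_n(\epsilon,\phi,\theta)=\frac{\ln2}{n}\min\left\{j\in\mathbb{Z}:\PP_\theta[l(\phi(X^n))\geq j]\leq\epsilon\right\}.
\]
Nothing is lost by using the shortest strings first. We therefore identify a code with an ordering of $\X^n$, in which the $i$-th sequence receives $\lfloor\log_2i\rfloor$ bits. Let $M_n(\epsilon,\phi,\theta)$ be the least $M$ such that the first $M$ sequences have $\PP_\theta$-probability at least $1-\epsilon$. Then
\begin{equation}
\label{eq:RM}
nR_n-\ln2=\lfloor\log_2M_n\rfloor\ln2\leq\ln M_n.
\end{equation}
The minimum of $M_n$ over all codes is denoted by $M_n^*(\epsilon,\theta)$. It is attained by the code $\phi_\theta$ that sorts sequences by decreasing probability.

Let $\Phi=1-Q$ be the standard normal distribution function, and let $z=Q^{-1}(\epsilon)$. Where $\sigma>0$, define
\[
t_n=nH+\sigma\sqrt n\,z+\frac{\mu_3(z^2-1)}{6\sigma^2},\qquad
\lambda_n=\frac{e^{-z^2/2}}{\sigma\sqrt{2\pi n}},\qquad
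L_n=t_n+\ln\lambda_n.
\]
The function $L_n=L_n(\epsilon,\theta)$ is Strassen's approximation of $\ln M_n^*$. We also put
\[
c_n=\left(\frac{n}{2\pi e}\right)^{\frac{d-1}{2}}.
\]
The letters $c$ and $C$ stand for positive constants, independent of $n$, that may change from line to line.

\section{Level Mixture Code}
\label{sec:code}
Fix $\epsilon$ and a smooth function $b$ on $U$, which will be the fourth-order term of the code. Put $K_n=L_n+b$ on $U_0$. By a \emph{weight} we mean a function $w\geq0$ with compact support in $U_0$ such that $w^{1/3}$ is Lipschitz. Given a weight, a width $a\in(0,\infty]$ and a level $k\in\mathbb{R}$, define
\begin{align*}
\nu_k(d\theta)&=\frac{c_n}{1-e^{-a}}\,w\,e^{t_n}\,\mathbf{1}\{k-a\leq K_n\leq k\}\,\|\nabla K_n\|_I\,dV,\\
\Lambda_k(x^n)&=\int p_\theta(x^n)\,\nu_k(d\theta).
\end{align*}
Since $\lambda_ne^{t_n}=e^{K_n-b}$, the coarea formula gives
\begin{equation}
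\label{eq:coarea}
\int f\lambda_n\,d\nu_k=\frac{c_n}{1-e^{-a}}\int_{k-a}^ke^u\int_{K_n=u}f\,w\,e^{-b}\,dS\,du.
\end{equation}
For $a=\infty$, the sets $A_k=\{x^n:\Lambda_k(x^n)\geq1\}$ increase with $k$. The \emph{Level Mixture code} lists sequences in the order in which they enter these sets. The converse will use the same mixture with a small $a$.

This code may fail to serve some exceptional sources, so we interleave it with others. Let $\mathcal{E}\subset(0,1)$ be a compact set of overflow probabilities. We take $\mathcal{E}=\{\epsilon\}$ everywhere except in Section \ref{sec:alleps}. For $E\subset\Theta$ and a target $F(\epsilon,\theta)$, define the \emph{cost}
\[
\Gamma(E,F)=\min_\phi\sup_{\epsilon\in\mathcal{E},\,\theta\in E}M_n(\epsilon,\phi,\theta)\,e^{-F(\epsilon,\theta)}.
\]

\begin{Lemma}[Interleaving]
\label{lem:merge}
Suppose that sets $B_k\subset\X^n$ increase with $k$, that $|B_k|\leq\gamma e^k$, and that $\PP_\theta(B_{F(\epsilon,\theta)})\geq1-\epsilon$ on $\mathcal{E}\times E$. Then $\Gamma(E,F)\leq\gamma$. Moreover, $\Gamma(E_1\cup E_2,F)\leq\Gamma(E_1,F)+\Gamma(E_2,F)$.
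\end{Lemma}
\begin{proof}
For the first claim, use an ordering in which every $B_k$ is an initial segment. For the second, let $B_k$ be the union over $i=1,2$ of the first $\lfloor\Gamma(E_i,F)e^k\rfloor$ sequences of an optimal code for $E_i$.
\end{proof}

\section{Main Result}
\label{sec:main}
Our first theorem gives the minimax constant in two normalizations. The second of them is the one used in \cite{ik}.

\begin{Theorem}
\label{thm:minimax}
Assume (A1) and (A2). Suppose that $\Theta$ has nonempty interior and that its boundary meets each level surface of $H$ in a set of zero area. Fix $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] With $S^*=\sup_h\int_{\Theta_h}dS$,
\begin{equation}
\label{eq:regret}
\inf_\phi\sup_{\theta\in\Theta}\ln\frac{M_n(\epsilon,\phi,\theta)}{M_n^*(\epsilon,\theta)}=\frac{d-1}{2}\ln\frac{n}{2\pi e}+\ln S^*+o(1).
\end{equation}
\item[(b)] Suppose that $d\geq3$, or that the class does not contain the uniform distribution. Then
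\begin{equation}
\label{eq:main}
\inf_\phi\sup_{\theta\in\Theta}\left[R_n(\epsilon,\phi,\theta)-H(\theta)-\frac{\sigma(\theta)}{\sqrt n}Q^{-1}(\epsilon)\right]=\left(\frac d2-1\right)\frac{\ln n}{n}+\frac{\Upsilon_\epsilon}{n}+o\left(\frac1n\right),
\end{equation}
where
\[
\Upsilon_\epsilon=\ln\sup_h\int_{\Theta_h}\kappa\,dS-\frac{d-1}{2}\ln(2\pi e)+\ln2,\qquad
\kappa=\frac{1}{\sigma\sqrt{2\pi}}\exp\left(\frac{\mu_3(z^2-1)}{6\sigma^2}-\frac{z^2}{2}\right).
\]
\end{enumerate}
\end{Theorem}

The boundary condition holds, for instance, if $H$ is analytic and $\partial\Theta$ consists of finitely many connected analytic pieces, on none of which $H$ is constant. Without it, our proof still gives the upper bounds as stated, and it gives the lower bounds with the essential supremum over $h$. In particular, the logarithmic terms are correct for every compact $\Theta$ of positive volume.

Theorem \ref{thm:minimax} is a consequence of the next result, which needs no condition on the shape of $\Theta$.

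\begin{Theorem}[Kraft Inequality on Entropy Levels]
\label{thm:kraft}
Assume (A1) and (A2), and fix $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] Let $b:\Theta\to\mathbb{R}$ be continuous, with
\begin{equation}
\label{eq:kraft}
\int_{\Theta_h}e^{-b}\,dS\leq1
\end{equation}
for every $h$. Then there are codes $\phi_n$ such that, uniformly in $\theta\in\Theta$,
\begin{equation}
\label{eq:ach}
\ln M_n(\epsilon,\phi_n,\theta)\leq\ln M_n^*(\epsilon,\theta)+\ln c_n+b(\theta)+o(1).
\end{equation}
If the class does not contain the uniform distribution, the same statement holds with $L_n$ in place of $\ln M_n^*$.
\item[(b)] Let $\phi_n$ be arbitrary codes, given for an infinite set of blocklengths. Along this set, define
\[
\bar b(\theta)=\limsup_n\left[nR_n(\epsilon,\phi_n,\theta)-\ln2-\ln M_n^*(\epsilon,\theta)-\ln c_n\right].
\]
Then $\bar b$ satisfies (\ref{eq:kraft}) for almost every $h$.
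\end{enumerate}
\end{Theorem}

By (\ref{eq:RM}), both parts hold for $\ln M_n$ as well as for $nR_n-\ln2$. Part (b) implies that $\bar b>-\infty$ almost everywhere. Hence no code improves the logarithmic term on a set of sources of positive volume.

\begin{Example}
Let $p_\theta(x)=e^{\langle\theta,\boldsymbol{\tau}(x)\rangle-\psi(\theta)}$ be a minimal exponential family, as in \cite{ik}. Then (A1) holds on $U=\mathbb{R}^d$, and $\nabla H=-I(\theta)\theta$. The only critical point is $\theta=0$, where the Hessian is $-I(0)$. Thus (A2) holds, and (\ref{eq:main}) identifies the last term of (\ref{eq:known}).
\end{Example}

\begin{Example}
Let $p_\theta=q_0+\sum_{i=1}^d\theta_i(q_i-q_0)$ be a mixture of known, affinely independent distributions. This family need not be exponential. The Hessian of $H$ equals $-I(\theta)$, so (A1) and (A2) hold wherever $p_\theta$ is positive. If the $q_i$ are the $|\X|$ point masses, then $dS$ is $2^{|\X|-2}$ times Euclidean area in the coordinates $\sqrt{p(x)}$.
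\end{Example}

\section{Auxiliary Results}
\label{sec:aux}
We begin with a geometric observation. On compact subsets of $U_0$, the function $K_n/n-H$ and its first two derivatives are $\mathcal{O}(n^{-1/2})$. By the implicit function theorem, the surfaces $\{K_n=k\}$ and $\{H=k/n\}$ are locally graphs whose $C^1$ distance tends to zero, uniformly in $k$. Hence, for continuous $f$ with compact support in $U_0$, the integral $\int_{H=h}f\,dS$ is continuous in $h$, and
\begin{equation}
\label{eq:surf}
\sup_k\left|\int_{K_n=k}f\,dS-\int_{H=k/n}f\,dS\right|\to0.
\end{equation}
Likewise, the part of $\{K_n=k\}$ in a small ball of radius $r$ has area $\mathcal{O}(r^{d-1})$, uniformly in $k$ and in large $n$.

The following bounds are accurate only to a constant, but they remain valid as $\sigma\to0$.

\begin{Lemma}[Known and Mismatched Sources]
\label{lem:crude}
For all $n$, all $\epsilon\in\mathcal{E}$, and all $\theta,\theta'\in\Theta$ with $|\theta-\theta'|\leq\sqrt{d/n}$,
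\begin{align}
\left|\ln M_n^*(\epsilon,\theta)-nH-\sigma\sqrt n\,z+\ln(1+\sigma\sqrt n)\right|&\leq C,\label{eq:crude}\\
M_n(\epsilon,\phi_{\theta'},\theta)&\leq CM_n^*(\epsilon,\theta).\label{eq:mismatch}
\end{align}
Also, $\sigma$ is Lipschitz, and $|p_\theta(x)-1/|\X||\leq C\sigma(\theta)$ for all $x$.
\end{Lemma}
\begin{proof}
See Appendix \ref{app:crude}.
\end{proof}

Call $\theta$ \emph{lattice} if, for some $s>0$, all differences $\ln p_\theta(x)-\ln p_\theta(x')$ lie in $s\mathbb{Z}$. In that case $p_\theta$ is proportional to $e^{sq(x)}$ for some $q:\X\to\mathbb{Z}$. For nonconstant $q$, the entropy of this distribution is strictly decreasing in $s>0$. Therefore \emph{each level set of $H$ contains at most countably many lattice points}. Since $d\geq2$, the lattice points have zero area on each level and zero volume overall.

For $\theta\in U_0$, choose a basis $v_1,\dots,v_d$ that is orthonormal for $I(\theta)$ and has $v_i\cdot\nabla H=0$ for $i<d$. Define functions of $x^n$ by
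\[
W_\theta=\left(\frac{v_i\cdot\nabla\ln p_\theta(x^n)}{\sqrt n}\right)_{i<d},\qquad
Y_\theta=\imath_\theta(x^n)-t_n,\qquad
\tilde Y_\theta=Y_\theta-\frac{|W_\theta|^2-(d-1)}{2}.
\]
Under $\PP_\theta$, the vector $W_\theta$ has mean zero and identity covariance. It is uncorrelated with $Y_\theta$, because $\EE_\theta[\imath_\theta(X)\nabla\ln p_\theta(X)]=\nabla H$. The next lemma says that, at a nonlattice source, the centered quadratic term does not move the quantiles of $Y_\theta$. Here and below, sequences may be indexed by any infinite set of blocklengths.

\begin{Lemma}[Local Behavior of Information]
\label{lem:local}
Let $Z$ denote either $Y_\theta$ or $\tilde Y_\theta$.
\begin{enumerate}
\item[(a)] For $\theta$ in a compact subset of $U_0$, $\epsilon\in\mathcal{E}$ and $y\in\mathbb{R}$, we have $\EE_\theta[e^{Z-y};Z\leq y]\leq C\lambda_n$.
\item[(b)] Let $\theta=\theta_n$ converge to a nonlattice point of $U_0$, and let $\epsilon=\epsilon_n\in\mathcal{E}$. For fixed $y$ and for $y_n=o(\sqrt n)$,
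\begin{align}
\PP_\theta[Z\leq y]&=1-\epsilon+(y+o(1))\lambda_n,\label{eq:prob}\\
\EE_\theta[e^{Z-y_n};Z\leq y_n]&=(1+o(1))\lambda_n,\label{eq:exp}\\
\ln|\{x^n:Y_\theta\leq y\}|&=L_n+y+o(1),\label{eq:count}\\
\ln M_n^*&=L_n+o(1).\label{eq:strassen}
\end{align}
\end{enumerate}
\end{Lemma}
\begin{proof}
See Appendix \ref{app:local}.
\end{proof}

Let $\mathcal{T}_\theta$ be the set of sequences whose empirical distribution is within $n^{-1/2}\ln n$ of $p_\theta$ in every coordinate. By Hoeffding's inequality, $\PP_\theta(\mathcal{T}_\theta^c)=o(1/n)$ uniformly in $\theta$.

\begin{Lemma}[Mixture Approximation]
\label{lem:laplace}
Fix $b$, $w$ and $a$. Uniformly over $\theta$, $k$ and $x^n$ with $w(\theta)\geq1/n$, $0\leq k-K_n(\theta)\leq\ln n$ and $x^n\in\mathcal{T}_\theta$,
\[
\ln\Lambda_k(x^n)=k-K_n(\theta)+\ln w(\theta)-\tilde Y_\theta+o(1).
\]
\end{Lemma}
\begin{proof}
See Appendix \ref{app:laplace}.
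\end{proof}

Lemma \ref{lem:local}(b) is not uniform over $\Theta$, and lattice points may be dense. To handle this, consider sets $V_n$ contained in a fixed compact subset of $U_0$. Call them \emph{thin} if every subsequential limit of points $\theta_n\in V_n$ is lattice. If a property eventually holds along every sequence that converges to a nonlattice point, then the sets on which it fails are thin. Their closures are thin too, so measurability causes no difficulty.

\begin{Lemma}[Cost of Exceptional Sources]
\label{lem:thin}
Suppose that $\mathcal{E}$ is a single point, or that the family is exponential.
\begin{enumerate}
\item[(a)] For each $\theta_0\in\Theta$ there are $C_0$ and $r_0>0$ such that, whenever $n^{-1/2}\leq r\leq r_0$,
\[
\Gamma\left(\{\theta\in\Theta:|\theta-\theta_0|\leq r\},\ln M_n^*\right)\leq C_0(r\sqrt n)^{d-1}.
\]
\item[(b)] If the sets $V_n$ are thin, then $\Gamma(V_n\cap\Theta,\ln M_n^*)=o(c_n)$. Moreover, the area of $V_n\cap\{K_n=k\}$ tends to zero uniformly in $k$.
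\end{enumerate}
\end{Lemma}
\begin{proof}
See Appendix \ref{app:thin}.
\end{proof}

\section{Proof of Theorem \ref{thm:kraft}}
\label{sec:proofKraft}
\subsection{Achievability}
\label{subsec:ach}
We show that $\limsup_n\Gamma(\Theta,F)/c_n\leq1$ for $F=\ln M_n^*+b$. Raising $b$ preserves (\ref{eq:kraft}), and $b$ can be uniformly approximated from above by polynomials. We may therefore assume that $b$ is a polynomial.

Fix small $\eta,r>0$. Let $\Theta'$ be $\Theta$ with the open balls of radius $r$ around its critical points removed. For large $j$, the functions
\[
w_j(\theta)=e^\eta\max\{0,1-j\,\mathrm{dist}(\theta,\Theta')\}^3
\]
are weights. The continuous functions $h\mapsto\int_{H=h}w_je^{-b}dS$ decrease in $j$ to a limit that is at most $e^\eta$. The sets on which they are at least $e^{2\eta}$ are compact and nested, with empty intersection. Hence we can choose $w=w_j$ such that
\begin{equation}
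\label{eq:w}
\sup_h\int_{H=h}we^{-b}\,dS\leq e^{2\eta}.
\end{equation}
We use this weight with $a=\infty$.

\emph{Step 1: the size of $A_k$.} By the definition of $\Lambda_k$,
\begin{equation}
\label{eq:size}
|A_k|=\int\EE_\theta\left[\Lambda_k^{-1};\Lambda_k\geq1\right]\nu_k(d\theta).
\end{equation}
The integrand is at most one. Since $\lambda_n$ is of order $n^{-1/2}$, (\ref{eq:coarea}) shows that the region where $w<1/n$ or $K_n<k-\ln n$ has $\nu_k$-measure $\mathcal{O}(c_ne^kn^{-1/2})$.

Outside this region, put $y=k-K_n(\theta)+\ln w(\theta)+\eta/2$, so that $|y|\leq2\ln n$. For large $n$, Lemma \ref{lem:laplace} gives $y-\eta-\tilde Y_\theta\leq\ln\Lambda_k\leq y-\tilde Y_\theta$ on $\mathcal{T}_\theta$. The integrand in (\ref{eq:size}) is therefore at most
\[
e^\eta\sup_{|y|\leq2\ln n}\EE_\theta\left[e^{\tilde Y_\theta-y};\tilde Y_\theta\leq y\right]+\frac1n.
\]
By Lemma \ref{lem:local}, this quantity is at most $C\lambda_n$ everywhere, and at most $e^{2\eta}\lambda_n$ outside thin sets that do not depend on $k$. Uniformly in $k$, we obtain
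\begin{align}
|A_k|&\leq e^{2\eta}\int\lambda_n\,d\nu_k+o(c_ne^k)\label{eq:size1}\\
&\leq(e^{4\eta}+o(1))\,c_ne^k,\label{eq:size2}
\end{align}
where (\ref{eq:size1}) uses (\ref{eq:coarea}) and the area bound in Lemma \ref{lem:thin}(b), and (\ref{eq:size2}) uses (\ref{eq:coarea}), (\ref{eq:surf}) and (\ref{eq:w}).

\emph{Step 2: the probability of $A_k$.} Let $V_n$ be the set of $\theta\in\Theta'$ such that, for some $\epsilon\in\mathcal{E}$,
\[
\PP_\theta\left(A_{L_n(\epsilon,\theta)+b(\theta)}\right)<1-\epsilon\qquad\text{or}\qquad|L_n-\ln M_n^*|>\eta.
\]
We claim that these sets are thin. Let $\theta=\theta_n\in\Theta'$ converge to a nonlattice point, and put $k=K_n(\theta)$. Lemma \ref{lem:laplace} gives $\ln\Lambda_k=\eta-\tilde Y_\theta+o(1)$ on $\mathcal{T}_\theta$. For large $n$, (\ref{eq:prob}) then yields
\begin{equation}
\label{eq:step2}
\PP_\theta(A_k)\geq\PP_\theta\left[\tilde Y_\theta\leq\frac\eta2\right]-o\left(\frac1n\right)=1-\epsilon+\left(\frac\eta2+o(1)\right)\lambda_n>1-\epsilon.
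\end{equation}
Together with (\ref{eq:strassen}), this proves the claim.

\emph{Step 3: interleaving.} By (\ref{eq:size2}) and Lemma \ref{lem:merge}, the set $\Theta'\setminus V_n$ has cost at most $(e^{4\eta}+o(1))c_n$ for the target $L_n+b$. Hence it has cost at most $(e^{5\eta}+o(1))c_n$ for $F$. By Lemma \ref{lem:thin}, $V_n$ has cost $o(c_n)$, and the removed balls have cost at most $Cr^{d-1}c_n$, with $C$ independent of $r$ and $\eta$. Subadditivity gives
\[
\limsup_n\frac{\Gamma(\Theta,F)}{c_n}\leq e^{5\eta}+Cr^{d-1}.
\]
Letting $\eta,r\to0$ proves (\ref{eq:ach}).

If the class does not contain the uniform distribution, then $\sigma$ is bounded below on $\Theta$, and (\ref{eq:crude}) gives $|L_n-\ln M_n^*|\leq C$. Step 3 then applies equally to $F=L_n+b$.

\subsection{Converse}
By the coarea formula and Lebesgue's differentiation theorem, it is enough to prove that
\begin{equation}
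\label{eq:goal}
\int_{\Theta\cap H^{-1}(J)}e^{-\bar b}\,\|\nabla H\|_I\,dV\leq|J|
\end{equation}
for every bounded interval $J$, where $|J|$ is its length.

We first reduce to a uniform statement. Fix $T,\eta>0$. Let $\Omega$ be the set of nonlattice $\theta\in\Theta\cap U_0$ with $H(\theta)\in J$ and $\bar b(\theta)\leq T$. By Lusin's theorem, $\bar b_T=\max\{\bar b,-T\}$ is continuous on a compact set $E\subset\Omega$ that omits arbitrarily little volume. Choose a polynomial $b$ with $\bar b_T+\eta\leq b\leq\bar b_T+2\eta$ on $E$, and put $K_n=L_n+b$. By (\ref{eq:strassen}), each $\theta\in E$ satisfies
\begin{equation}
\label{eq:hyp}
nR_n(\epsilon,\phi_n,\theta)-\ln2<K_n(\theta)+\ln c_n
\end{equation}
from some blocklength on. After removing a further set of arbitrarily small volume, we may assume that $E$ is compact and that this blocklength is the same for all $\theta\in E$. We will show that
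\begin{equation}
\label{eq:goal2}
\int_Ee^{-b}\,\|\nabla H\|_I\,dV\leq|J|.
\end{equation}
Letting the omitted volume and $\eta$ tend to zero, and then $T\to\infty$, gives (\ref{eq:goal}).

Take a weight $w$ that equals one on $E$, and a width $a\in(0,1/3)$. Consider the levels $k$ for which $c_ne^k=2^j$ with $j$ an integer, and let $E_k=E\cap\{k-a\leq K_n\leq k\}$. For $\theta\in E_k$, (\ref{eq:hyp}) and (\ref{eq:RM}) give $\lfloor\log_2M_n\rfloor<j$, that is, $M_n<2^j$. So the set $B$ of sequences in the first $2^j$ positions of $\phi_n$ satisfies $\PP_\theta(B)\geq1-\epsilon$ for all $\theta\in E_k$.

Put $\Lambda'(x^n)=\int_{E_k}p_\theta(x^n)\nu_k(d\theta)$. Since $\Lambda'\leq\Lambda_k$, we have pointwise
\[
\mathbf{1}_B\geq\Lambda'\min\{1,\Lambda_k^{-1}\}-\Lambda'\,\mathbf{1}_{B^c}.
\]
Summing over $\X^n$ gives
\begin{equation}
\label{eq:NP}
c_ne^k\geq|B|\geq\int_{E_k}\left(\EE_\theta\min\{1,\Lambda_k^{-1}\}-\epsilon\right)\nu_k(d\theta).
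\end{equation}
Because $E$ is compact and consists of nonlattice points, Lemma \ref{lem:local}(b) holds uniformly on $E$. For $\theta\in E_k$ and large $n$,
\begin{align}
\EE_\theta\min\{1,\Lambda_k^{-1}\}&\geq\PP_\theta[\tilde Y_\theta>2a]+\EE_\theta\left[e^{\tilde Y_\theta-2a};\tilde Y_\theta\leq2a\right]-o(1/n)\label{eq:conv1}\\
&\geq\epsilon+(1-3a)\lambda_n,\label{eq:conv2}
\end{align}
where (\ref{eq:conv1}) holds because Lemma \ref{lem:laplace} gives $\ln\Lambda_k\leq2a-\tilde Y_\theta$ on $\mathcal{T}_\theta$, and (\ref{eq:conv2}) follows from (\ref{eq:prob}) and (\ref{eq:exp}). We substitute this into (\ref{eq:NP}). Using $\lambda_ne^{t_n}\geq e^{k-a-b}$ on $E_k$ and $1-e^{-a}\leq a$, we find
\begin{equation}
\label{eq:layer}
\int_{E_k}e^{-b}\,\|\nabla K_n\|_I\,dV\leq\frac{ae^a}{1-3a}.
\end{equation}

It remains to sum over the levels, which are spaced $\ln2$ apart. For integrable $f$ with compact support in $U_0$,
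\begin{equation}
\label{eq:equi}
\frac1n\sum_k\int_{k-a\leq K_n\leq k}f\,\|\nabla K_n\|_I\,dV\to\frac{a}{\ln2}\int f\,\|\nabla H\|_I\,dV.
\end{equation}
For continuous $f$, this is the convergence of Riemann sums, by the coarea formula and (\ref{eq:surf}). The general case follows by approximation, since the layers are disjoint and both sides are bounded by $C\int|f|\,dV$.

At most $n|J|/\ln2+\mathcal{O}(\sqrt n)$ of the sets $E_k$ are nonempty. Applying (\ref{eq:equi}) to $f=\mathbf{1}_Ee^{-b}$ and using (\ref{eq:layer}), we bound the left side of (\ref{eq:goal2}) by $|J|e^a/(1-3a)$. Letting $a\to0$ completes the proof.

\section{Proof of Theorem \ref{thm:minimax}}
\label{sec:proofMinimax}
The two parts can be treated together. For part (a), let $F=\ln M_n^*$ and $f=1$. For part (b), let $F=nH+\sigma\sqrt n\,z-\frac12\ln n$ and $f=\kappa$, so that $L_n=F+\ln f$. In both cases, put $\gamma=\sup_h\int_{\Theta_h}f\,dS$.

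This number is positive, and we check that it is finite. By the Morse lemma \cite[Lemma 2.2]{milnor}, near each critical point $\theta_0$ there are smooth coordinates $y$ in which
\begin{equation}
\label{eq:morse}
H=H(\theta_0)+\sum_i\pm y_i^2.
\end{equation}
Hence the level surfaces have bounded area. Suppose that $p_{\theta_u}$ is uniform for some $\theta_u\in\Theta$. By Lemma \ref{lem:crude} and (A1), $\sigma$ is of the same order as $|\theta-\theta_u|$. Near $\theta_u$ the level surfaces are spheres in the coordinates $y$, of area $\mathcal{O}(\sigma^{d-1})$, while $\kappa=\mathcal{O}(1/\sigma)$. So $\gamma<\infty$.

\subsection{Achievability}
Apply Theorem \ref{thm:kraft}(a) with $b=\ln(\gamma/f)$, using its second assertion for part (b). This gives
\begin{equation}
\label{eq:upper}
\Gamma(\Theta,F)\leq(\gamma+o(1))\,c_n,
\end{equation}
except in part (b) when $\theta_u\in\Theta$. In that case $d\geq3$, and the same argument gives (\ref{eq:upper}) for $\Theta$ with the open ball of radius $r$ around $\theta_u$ removed.

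Cover this ball by the set $|\theta-\theta_u|\leq n^{-1/2}$, indexed by $i=0$, and the shells $2^{i-1}<\sqrt n\,|\theta-\theta_u|\leq2^i$ with $2\leq2^i\leq2r\sqrt n$. On the $i$-th piece, (\ref{eq:crude}) gives $M_n^*\leq C2^{-i}\sqrt n\,e^F$. By Lemma \ref{lem:thin}(a), its cost for the target $F$ is at most $C2^{i(d-2)}\sqrt n$. These costs sum to at most $Cr^{d-2}c_n$. Letting $r\to0$ proves (\ref{eq:upper}) in this case as well.

Now (\ref{eq:upper}) is the upper bound in (\ref{eq:regret}). Combined with (\ref{eq:RM}), it also gives the upper bound in (\ref{eq:main}).

\subsection{Converse}
Suppose that, for infinitely many $n$, some code satisfies $nR_n-\ln2\leq F+\ln(\gamma'c_n)$ on $\Theta$. Then $\bar b\leq\ln(\gamma'/f)$ at every nonlattice point of $\Theta\cap U_0$; for part (b) this uses (\ref{eq:strassen}). Theorem \ref{thm:kraft}(b) gives $\int_{\Theta_h}f\,dS\leq\gamma'$ for almost every $h$.

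By the boundary condition, this integral is unchanged if $\Theta$ is replaced by its interior. It is then a supremum of continuous functions of $h$, and hence lower semicontinuous. The inequality thus holds for every $h$, so $\gamma'\geq\gamma$. This is the lower bound in (\ref{eq:main}), and by (\ref{eq:RM}) it is also the lower bound in (\ref{eq:regret}).

\section{One Code for All Overflow Probabilities}
\label{sec:alleps}
The codes constructed above depend on $\epsilon$. For exponential families this can be avoided, because a change in $\epsilon$ has the same effect as a small tilt of the source.

\begin{Theorem}
\label{thm:alleps}
Let the family be exponential, as in Example 1, and let $b$ be as in Theorem \ref{thm:kraft}(a). Then one sequence of codes satisfies (\ref{eq:ach}) for every $\epsilon\in(0,1)$. In particular, under the hypotheses of Theorem \ref{thm:minimax}, one sequence attains (\ref{eq:regret}) for every $\epsilon$.
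\end{Theorem}
\begin{proof}
By a diagonal argument, it suffices to treat a compact interval $\mathcal{E}$ containing $1/2$. Repeat Section \ref{subsec:ach} with the mixture designed for overflow probability $1/2$, so that $K_n=L_n(1/2,\cdot)+b$. Steps 1 and 3 are unchanged. We only need to prove (\ref{eq:step2}) for $k=L_n(\epsilon,\theta)+b(\theta)$, where $\epsilon=\epsilon_n\in\mathcal{E}$ and $\theta=\theta_n\in\Theta'$ converges to a nonlattice point.

We have $k-K_n(\theta)=\mathcal{O}(\sqrt n)$. The derivative of $K_n(\beta\theta)$ near $\beta=1$ is $-n(\sigma^2+o(1))$. Hence there is $\beta=1+\mathcal{O}(n^{-1/2})$ such that $\theta'=\beta\theta$ satisfies $K_n(\theta')=k$. Write $Y,\tilde Y,W$ for the statistics at $(\epsilon,\theta)$, and $Y',\tilde Y',W'$ for those at $(1/2,\theta')$.

Since $\imath_{\theta'}-\beta\imath_\theta$ is constant on $\X^n$, we have $Y'=\beta(Y-\delta_n)$ for some number $\delta_n$. Thus $\{Y'\leq0\}=\{Y\leq\delta_n\}$. By (\ref{eq:count}) at $\theta'$, the logarithm of the size of this set is
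\[
L_n(1/2,\theta')+o(1)=L_n(\epsilon,\theta)+o(1).
\]
Comparing this with (\ref{eq:count}) at $\theta$, for small positive and negative $y$, shows that $\delta_n\to0$.

Next,
\[
\nabla\ln p_{\theta'}(x^n)-\nabla\ln p_\theta(x^n)=-n(\nabla\psi(\theta')-\nabla\psi(\theta))=n(\beta-1)\nabla H(\theta)+\mathcal{O}(1).
\]
The bases at $\theta$ and $\theta'$ can be chosen within $\mathcal{O}(n^{-1/2})$ of each other, and $v_i\cdot\nabla H(\theta)=0$ for $i<d$. On $\mathcal{T}_{\theta'}$ we therefore have $W=\mathcal{O}(\ln n)$ and $W'=W+\mathcal{O}(n^{-1/2}\ln n)$.

Suppose now that $x^n\in\mathcal{T}_{\theta'}$ and $\tilde Y\leq\eta/2$. Then $Y\leq g$, where $g=(\eta+|W|^2-d+1)/2=\mathcal{O}(\ln^2n)$. It follows that $Y'\leq\beta(g-\delta_n)=g+o(1)$, and so $\tilde Y'\leq\eta/2+o(1)$. Since $w(\theta')\to e^\eta$, Lemma \ref{lem:laplace} at $\theta'$ shows that $x^n\in A_k$ for large $n$. Finally, Hoeffding's inequality gives $\PP_\theta(\mathcal{T}_{\theta'}^c)=o(1/n)$, and (\ref{eq:step2}) follows.
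\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}
We determined the fourth-order term of universal one-to-one compression for smooth families of memoryless sources. Each entropy level carries its own Kraft inequality, and the minimax price of universality is set by the level of largest Fisher area.

Some cases are not covered. We assumed $d\geq2$. A one-dimensional exponential family has only two optimal orderings, so its price is at most one bit by interleaving, as noted for binary sources in \cite{ks}. When $d=2$ and the class contains the uniform distribution, we have proved (\ref{eq:regret}) but make no claim about the constant in (\ref{eq:main}). Markov sources, degenerate critical points of the entropy, and classes that reach the boundary of the simplex remain open. It would also be interesting to know whether Theorem \ref{thm:alleps} fails for curved families, and to find the constant in the regime of \cite{tgk}.

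\appendices

\section{Proof of Lemma \ref{lem:crude}: Known and Mismatched Sources}
\label{app:crude}
The letter probabilities are bounded below on $\Theta$. Hence any function on $\X$ differs from its mean by at most $C$ standard deviations. By the Berry--Esseen theorem \cite[Sec.~XVI.5]{feller}, the standardized sum of $n$ independent copies of any nonconstant function of $X$ then has a distribution function within $C/\sqrt n$ of $\Phi$.

Put $s=\sigma\sqrt n$. The bound $|\imath_\theta(x)-H|\leq C\sigma$ gives $|p_\theta(x)-1/|\X||\leq C\sigma$, and so $0\leq n\ln|\X|-nH\leq Cs^2$. The function $\sigma$ is Lipschitz, being the Euclidean norm of the smooth vector $\sqrt{p_\theta}\,(\imath_\theta-H)$. Sequences with $\imath_\theta>t$ have probability less than $e^{-t}$, so for every $t$,
\begin{equation}
\label{eq:oneshot}
M_n^*\geq e^t\left(1-\epsilon-\PP_\theta[\imath_\theta(X^n)\leq t]\right).
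\end{equation}

Let $s_0$ be a large constant. If $s\leq s_0$, Chebyshev's inequality and (\ref{eq:oneshot}) with $t=nH-Cs-1$ give $M_n^*\geq c|\X|^n$. Both (\ref{eq:crude}) and (\ref{eq:mismatch}) follow, because every code has $M_n\leq|\X|^n$.

Suppose that $s>s_0$, which also forces $n$ to be large. For $t=nH+sz-C_1$ with $C_1\leq s_0$,
\[
\PP_\theta[\imath_\theta(X^n)\leq t]\leq\Phi\left(z-\frac{C_1}{s}\right)+\frac{C}{\sqrt n}\leq1-\epsilon-\frac{cC_1-C}{s}.
\]
Choosing $C_1$, and then $s_0$, large enough, we obtain $M_n^*\geq ce^{nH+sz}/s$ from (\ref{eq:oneshot}).

Under $\PP_\theta$, the variable $\imath_{\theta'}(X^n)$ has mean $nH+nD(p_\theta\|p_{\theta'})=nH+\mathcal{O}(1)$ and standard deviation $s+\mathcal{O}(1)$. Hence $\PP_\theta[\imath_{\theta'}(X^n)\leq t]\geq1-\epsilon$ for $t=nH+sz+C$. Under $\PP_{\theta'}$ its standard deviation is also $s+\mathcal{O}(1)$, so it falls in any unit interval with probability at most $C/s$. Therefore
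\[
M_n(\epsilon,\phi_{\theta'},\theta)\leq|\{x^n:\imath_{\theta'}\leq t\}|=\EE_{\theta'}\left[e^{\imath_{\theta'}};\imath_{\theta'}\leq t\right]\leq\frac{Ce^{nH+sz}}{s}.
\]
Together with the lower bound, this proves (\ref{eq:mismatch}). The case $\theta'=\theta$ completes the proof of (\ref{eq:crude}).

\section{Proof of Lemma \ref{lem:local}: Local Behavior of Information}
\label{app:local}
We drop the subscript $\theta$ from $Y$ and $W$. The Fourier arguments below are the classical ones of \cite[Ch.~10]{breiman} and \cite[Sec.~XVI.4]{feller}. We give the details because the source varies with $n$.

\emph{A uniform bound.} Each coordinate $W_i$ is $n^{-1/2}$ times a sum of bounded, centered, independent terms, so $\EE_\theta e^{\pm W_i}\leq C$. Tilting $\PP_\theta$ by $e^{\pm W_i}$ gives an $i.i.d.$ law under which the variance of $\imath_\theta(X)$ is still bounded below. By the Berry--Esseen theorem for this law, $\EE_\theta[e^{\pm W_i};y\leq Y\leq y+1]\leq C/\sqrt n$. Hence, for all $y$ and all $r\geq0$,
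\begin{equation}
\label{eq:tail}
\PP_\theta[y\leq Y\leq y+1,\ |W|\geq r]\leq C\lambda_ne^{-cr}.
\end{equation}
Write $Z=Y-g(W)$, where $g(\xi)$ is either $0$ or $(|\xi|^2-d+1)/2$. On the shell $j\leq|\xi|<j+1$, the function $g$ varies by at most $j+1$. By (\ref{eq:tail}), this shell contributes at most $C\lambda_n(j+1)e^{-cj}$ to $\EE_\theta[e^{Z-y};Z\leq y]$. Summing over $j$ proves part (a).

\emph{A local limit theorem.} In part (b), we may pass to a subsequence along which $\epsilon_n$ converges. Let $\pi_n$ be the law of $(Y-y_n,W)$ divided by $\lambda_n$. Let $\pi$ be the product of Lebesgue measure on $\mathbb{R}$ and the standard normal law on $\mathbb{R}^{d-1}$. We show that $\pi_n\to\pi$ vaguely.

Let $\chi(u,\omega)$ be the characteristic function of the single-letter vector $(\imath_\theta(X)-H,(v_i\cdot\nabla\ln p_\theta(X))_{i<d})$. This vector is uniformly bounded and has covariance $\mathrm{diag}(\sigma^2,1,\dots,1)$. Hence there is $\delta>0$ with $|\chi(u,\omega)|\leq e^{-cu^2}$ for $|u|,|\omega|\leq\delta$. The limit of $\theta_n$ is nonlattice, so by continuity, for each fixed $T$ and $\omega$ and all large $n$,
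\begin{equation}
\label{eq:cramer}
\sup_{\delta\leq|u|\leq T}|\chi(u,\omega/\sqrt n)|\leq1-c.
\end{equation}

The function $f_0(s)=(\sin s/s)^2+(\sin\pi s/\pi s)^2$ is positive and integrable, and its Fourier transform has compact support. For $f(s)=f_0(s)e^{i\alpha s}$ with $\alpha\in\mathbb{R}$, Fourier inversion gives
\[
\sqrt n\,\EE_\theta\left[f(Y-y_n)e^{i\omega\cdot W}\right]=\frac1{2\pi}\int\hat f\left(\frac{u}{\sqrt n}\right)e^{-iu(t_n+y_n-nH)/\sqrt n}\,\chi\left(\frac u{\sqrt n},\frac\omega{\sqrt n}\right)^ndu.
\]
By (\ref{eq:cramer}), the range $|u|\geq\delta\sqrt n$ is negligible. On the remaining range, the integrand is dominated by $Ce^{-cu^2}$ and converges to $\hat f(0)e^{-iu\sigma z-\sigma^2u^2/2-|\omega|^2/2}$, with $\sigma$ and $z$ at their limiting values. The right side therefore equals $\sqrt n\,\lambda_n\hat f(0)e^{-|\omega|^2/2}+o(1)$. By L\'evy's continuity theorem, $f_0\pi_n\to f_0\pi$ weakly. Since $f_0$ is positive and continuous, $\pi_n\to\pi$ vaguely.

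Now consider the two functions
\[
e^{s-g(\xi)}\mathbf{1}\{s\leq g(\xi)\}\qquad\text{and}\qquad\mathbf{1}\{s\leq y+g(\xi)\}-\mathbf{1}\{s\leq0\}.
\]
Both are bounded and continuous $\pi$-almost everywhere. By (\ref{eq:tail}), the shell $j\leq|\xi|<j+1$ contributes at most $C(1+j^2)e^{-cj}$ to their $\pi_n$-integrals. For bounded $\xi$, their tails in $s$ are also uniformly small by (\ref{eq:tail}). The integrals thus converge to the $\pi$-integrals, which equal $1$ and $y$, respectively. The first limit is (\ref{eq:exp}). The second, with $y_n=0$, gives
\begin{equation}
\label{eq:diff}
\PP_\theta[Z\leq y]-\PP_\theta[Y\leq0]=(y+o(1))\lambda_n.
\end{equation}

\emph{The quantile.} Let $G_n$ be the distribution function of $(\imath_\theta(X^n)-nH)/(\sigma\sqrt n)$, and put
\[
\tilde G_n(s)=\Phi(s)-\frac{\mu_3(s^2-1)}{6\sigma^3\sqrt n}\,\Phi'(s).
\]
Let $e_n(u)$ be the difference of their Fourier--Stieltjes transforms. Esseen's smoothing inequality \cite[Sec.~XVI.3]{feller} states that, for every $T>0$,
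\[
\sup_s|G_n(s)-\tilde G_n(s)|\leq\frac1\pi\int_{|u|\leq T\sqrt n}\frac{|e_n(u)|}{|u|}\,du+\frac{24\sup|\tilde G_n'|}{\pi T\sqrt n}.
\]
For small $\delta$ and $|u|\leq\delta\sqrt n$, a Taylor expansion of $\ln\chi$ gives $|e_n(u)|\leq Cn^{-1}(u^4+u^6)e^{-u^2/4}$. On the rest of the range, $e_n$ is exponentially small by the argument for (\ref{eq:cramer}). As $T$ is arbitrary, $\sup|G_n-\tilde G_n|=o(n^{-1/2})$.

By the definition of $t_n$, the value of $\tilde G_n$ at $(t_n-nH)/(\sigma\sqrt n)$ is $1-\epsilon+\mathcal{O}(1/n)$. Hence $\PP_\theta[Y\leq0]=1-\epsilon+o(\lambda_n)$, and (\ref{eq:prob}) follows from (\ref{eq:diff}).

Finally, $|\{x^n:Y\leq y\}|=e^{t_n+y}\,\EE_\theta[e^{Y-y};Y\leq y]$, so (\ref{eq:exp}) gives (\ref{eq:count}). For any $\eta>0$, (\ref{eq:prob}) shows that $M_n^*$ eventually lies between the sizes of $\{Y\leq-\eta\}$ and $\{Y\leq\eta\}$. This proves (\ref{eq:strassen}).

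\section{Proof of Lemma \ref{lem:laplace}: Mixture Approximation}
\label{app:laplace}
By (\ref{eq:coarea}),
\begin{equation}
\label{eq:Lam}
\Lambda_k(x^n)=\frac{c_n}{1-e^{-a}}\int_{k-a}^ke^u\int_{K_n=u}\frac{we^{-b}}{\lambda_n}(\theta')\,p_{\theta'}(x^n)\,dS(\theta')\,du.
\end{equation}
The lemma is equivalent to $\Lambda_k(x^n)=(1+o(1))\Lambda^\circ$, where
\[
\Lambda^\circ=c_ne^k\,\frac{we^{-b}}{\lambda_n}(\theta)\,p_\theta(x^n)\left(\frac{2\pi}{n}\right)^{\frac{d-1}{2}}e^{|W_\theta|^2/2}.
\]
Note that $\Lambda^\circ\geq n^{-C}e^kp_\theta(x^n)$.

Let $\hat p$ be the empirical distribution of $x^n$, and put $\Delta=\theta'-\theta$. Then
\begin{equation}
\label{eq:llr}
\ln\frac{p_{\theta'}(x^n)}{p_\theta(x^n)}=-nD(p_\theta\|p_{\theta'})+n\sum_x(\hat p(x)-p_\theta(x))\ln\frac{p_{\theta'}(x)}{p_\theta(x)}.
\end{equation}
By (A1) and compactness, this is at most $-cn|\Delta|^2+C|\Delta|\sqrt n\ln n$ on the support of $w$. In particular, it never exceeds $C\ln^2n$, so the range $u<k-\ln^3n$ contributes $o(\Lambda^\circ)$ to (\ref{eq:Lam}).

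Write $\Delta=\sum_{i<d}\xi_iv_i+\zeta v_d$. Outside the box $|\xi|,|\zeta|\leq n^{-2/5}$, the quantity (\ref{eq:llr}) is at most $-cn^{1/5}$. This region also contributes $o(\Lambda^\circ)$.

Inside the box, $|\partial_\zeta K_n|\geq cn$ and $|\nabla_\xi K_n|=\mathcal{O}(n^{3/5})$. For the remaining values of $u$, we have $|u-K_n(\theta)|\leq2\ln^3n$. Hence the surface $\{K_n=u\}$ is a graph over the whole ball $|\xi|\leq n^{-2/5}$, with $\zeta=\mathcal{O}(n^{-4/5})$ and $dS=(1+o(1))\,d\xi$. On this graph, a Taylor expansion of (\ref{eq:llr}) gives
\[
\ln\frac{p_{\theta'}(x^n)}{p_\theta(x^n)}=\sqrt n\,\xi\cdot W_\theta-\frac n2|\xi|^2+\mathcal{O}\left(n|\Delta|^3+n\zeta^2+(|\zeta|+|\Delta|^2)\sqrt n\ln n\right),
\]
and the error term is $o(1)$.

Since $w^{1/3}$ is Lipschitz and $w(\theta)^{1/3}\geq n^{-1/3}$, we have $w(\theta')/w(\theta)=1+\mathcal{O}(n^{-1/15})$ in the box. The factor $e^{-b}/\lambda_n$ also varies by $1+o(1)$. As $W_\theta=\mathcal{O}(\ln n)$, the Gaussian integral over $|\xi|\leq n^{-2/5}$ equals $(1+o(1))(2\pi/n)^{(d-1)/2}e^{|W_\theta|^2/2}$. The integral over $u$ contributes $(1+o(1))(1-e^{-a})e^k$. Multiplying these factors gives $(1+o(1))\Lambda^\circ$.

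\section{Proof of Lemma \ref{lem:thin}: Cost of Exceptional Sources}
\label{app:thin}
Partition $\mathbb{R}^d$ into cubes of side $n^{-1/2}$. For $E\subset\Theta$ and an integer $j$, let $N_j(E)$ be the number of cubes that contain a point $\theta\in E$ with $j-1<\ln M_n^*(\epsilon,\theta)\leq j$ for some $\epsilon\in\mathcal{E}$. We first show that
\begin{equation}
\label{eq:cover}
\Gamma(E,\ln M_n^*)\leq C\max_jN_j(E).
\end{equation}
In each cube that meets $E$, choose a point $\theta'\in E$. Let $m(k)$ be the largest value of $M_n^*(\epsilon,\theta)$ not exceeding $e^k$, over $\epsilon\in\mathcal{E}$ and the points $\theta\in E$ in that cube. Put $m(k)=0$ if there is none. Take the first $\lfloor Cm(k)\rfloor$ sequences of $\phi_{\theta'}$, with $C$ as in (\ref{eq:mismatch}), and let $B_k$ be the union of these sets over all cubes.

The sets $B_k$ increase with $k$. By (\ref{eq:mismatch}), $\PP_\theta(B_k)\geq1-\epsilon$ whenever $\theta\in E$ and $\ln M_n^*(\epsilon,\theta)\leq k$. Moreover, $|B_k|\leq C\sum_{j\leq\lceil k\rceil}e^jN_j(E)$. Lemma \ref{lem:merge} now gives (\ref{eq:cover}).

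\emph{Part (a).} Let $E$ be the part of $\Theta$ within distance $r$ of $\theta_0$. We prove that
\begin{equation}
\label{eq:ball}
\max_jN_j(E)\leq C(\theta_0)(r\sqrt n)^{d-1}.
\end{equation}
The counted cubes lie within $Cr$ of $\theta_0$, and each has Euclidean volume $n^{-d/2}$. It suffices to bound their total Euclidean volume by $Cr^{d-1}n^{-1/2}$.

Suppose first that $\theta_0$ is not critical. By (\ref{eq:crude}), the counted cubes lie in $\{|H-j/n|\leq Cn^{-1/2}\}$. Some partial derivative of $H$ is bounded away from zero near $\theta_0$. Each line in that coordinate direction thus meets the cubes in length at most $Cn^{-1/2}$, and the volume bound follows.

Suppose next that $\theta_0$ is critical. By (\ref{eq:crude}) and the Lipschitz property of $\sigma$,
\[
\ln M_n^*(\epsilon,\theta)=nH(\theta)+a_n+\mathcal{O}\left(1+\sqrt n\,|\theta-\theta_0|\right),
\]
where $a_n=\sigma(\theta_0)\sqrt n\,z-\ln(1+\sigma(\theta_0)\sqrt n)$. This number does not vary over $\mathcal{E}$, because either $\mathcal{E}$ is a single point or $\sigma(\theta_0)=0$. Since $|\nabla H|\leq C|\theta-\theta_0|$, every point of a counted cube satisfies
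\[
\left|H(\theta)-\frac{j-a_n}{n}\right|\leq Cn^{-1/2}\left(|\theta-\theta_0|+n^{-1/2}\right).
\]
Pass to the coordinates (\ref{eq:morse}), and consider the sector in which $|y_i|$ is the largest of $|y_1|,\dots,|y_d|$. With the other coordinates fixed, the condition implies $|y_i^2-\alpha|\leq Cn^{-1/2}(|y_i|+n^{-1/2})$ for some number $\alpha$. If $s\leq s'$ are the absolute values of two solutions, then
\[
(s'-s)(s'+s)\leq Cn^{-1/2}(s+s'+2n^{-1/2}),
\]
so $s'-s\leq Cn^{-1/2}$. Integrating over the other coordinates and summing over the $d$ sectors gives the volume bound. This proves (\ref{eq:ball}), and part (a) follows from (\ref{eq:cover}).

\emph{Part (b).} Suppose that $N_{j_n}(V_n\cap\Theta)\geq\eta n^{(d-1)/2}$ along a subsequence, for some $\eta>0$. We may assume that $j_n/n\to h$. Let $\mathcal{L}$ be the set of subsequential limits of the points of $V_n\cap\Theta$ counted at level $j_n$. This set is compact. It consists of lattice points, and by (\ref{eq:crude}) it lies in $\Theta_h$. Hence it is countable.

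Enumerate $\mathcal{L}$ as $\theta_1,\theta_2,\dots$. Choose radii $r_i>0$ so small that (\ref{eq:ball}) applies and $\sum_iC(\theta_i)r_i^{d-1}<\eta$. Finitely many of the open balls with these centers and radii cover $\mathcal{L}$, and for large $n$ they contain all the counted points. Then (\ref{eq:ball}) gives $N_{j_n}(V_n\cap\Theta)<\eta n^{(d-1)/2}$, a contradiction. By (\ref{eq:cover}), the cost is $o(c_n)$.

For the area bound, suppose that $V_n\cap\{K_n=k_n\}$ has area at least $\eta$ along a subsequence. We may assume that $k_n/n\to h$. The limit points of these sets again form a compact set of lattice points of entropy $h$. The same covering, with the $\mathcal{O}(r^{d-1})$ area bound of Section \ref{sec:aux} in place of (\ref{eq:ball}), gives a contradiction.

\end{document}
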